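\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}

\newtheorem{thm}{Theorem}[section]
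\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Boundary operators on tensor bundles]{Boundary operators associated to conformally covariant operators on tensor bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Case showed that the Paneitz operator has four conformally covariant boundary operators which complete it to a symmetric, conformally invariant bilinear form. We determine exactly which natural, formally self-adjoint, conformally covariant operators on irreducible tensor bundles share this property. Consider such an operator of order $2k$ in dimension $n+1\geq3$, acting on tensors whose highest weight has $p$ nonzero entries. It has a full system of boundary operators if and only if $n+1$ is odd or $2k+2p\leq n+1$. The invariant bilinear form alone exists if and only if $2p\neq n+1$. The operator need not be elliptic, and the metric and the boundary are arbitrary.
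\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

On a closed manifold, a formally self-adjoint conformally covariant operator $L$ is the Euler--Lagrange operator of the conformally invariant functional $\int\lp u,Lu\rp$. On a manifold with boundary, this functional must be corrected by boundary terms before it is suited to variational problems. We decide when the correction can be made without losing conformal invariance.

Let $(X^{n+1},g)$, $n\geq2$, be a Riemannian manifold with boundary $M^n$. Write $\eta$ for the outward unit normal, $A=\nabla\eta\rvert_{TM}$ for the second fundamental form, $H=\tr A$, and $\onabla$ for the Levi-Civita connection of $M$. The simplest example is the conformal Laplacian $L_2$. The form
\[ \int_X u\,L_2v+\oint_M u\Bigl(\eta v+\frac{n-1}{2n}Hv\Bigr) \]
is symmetric, and both factors in the boundary integral are conformally covariant. For the Paneitz operator $L_4$, Case \cite[Theorem~1.1]{Case} gave conformally covariant operators $B_0,\dotsc,B_3$ such that
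\[ \int_X u\,L_4v+\oint_M\bigl(B_0u\,B_3v+B_1u\,B_2v\bigr) \]
is symmetric.

The same question can be asked in every order and on every tensor bundle. Let $V$ be an irreducible representation of $O(n+1)$ and let $\mV$ be the associated bundle. Denote the highest weight of $V$ by $\lambda_1\geq\dotsb\geq\lambda_m\geq0$, where $m=\lfloor\frac{n+1}{2}\rfloor$, and set
\[ p=\#\{i:\lambda_i\neq0\}. \]
Thus $p=0$ for functions, $p=1$ for trace-free symmetric tensors of positive rank, and $p=\min\{q,n+1-q\}$ for $q$-forms. Hats refer to the metric $\widehat g=e^{2\sigma}g$. We identify the bundles defined by $g$ and $\widehat g$ isometrically, by rescaling orthonormal frames.

An operator is \emph{natural} if it is a universal linear combination of contractions of the metric, covariant derivatives of the curvature, and a covariant derivative of its argument. Let $k\geq1$. We call a natural operator $L$ on $\mV$ \emph{admissible of order $2k$} if it has order $2k$, is formally self-adjoint, and satisfies
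\begin{equation}
\label{eqn:L}
\widehat L(e^{w\sigma}u)=e^{(w-2k)\sigma}Lu,\qquad w=k-\frac{n+1}{2}.
\end{equation}
A \emph{natural boundary operator} $B\colon C^\infty(X;\mV)\to C^\infty(M;\mV\rvert_M)$ may also involve $\eta$ and the tensors $\onabla^lA$. It has \emph{degree} $j$ if
\[ \widehat B(e^{w\sigma}u)=e^{(w-j)\sigma}Bu \]
for constant $\sigma$, and it is \emph{conformally covariant} if this holds for all $\sigma$. It has \emph{normal order less than $j$} if $Bu=0$ whenever $u=O(r^j)$, where $r$ is the distance to $M$. We write $\nabla_\eta^ju=\nabla^ju(\eta,\dotsc,\eta)$.

\begin{defn}
Let $L$ be admissible of order $2k$. For $0\leq j\leq 2k-1$, let $B_j$ be a natural boundary operator of degree $j$, and suppose that $B_j-\nabla_\eta^j$ has normal order less than $j$ when $j<k$. For compactly supported sections set
\begin{equation}
\label{eqn:Q}
\mQ(u,v)=\int_X\lp u,Lv\rp+\sum_{j=0}^{k-1}\oint_M\lp B_ju,B_{2k-1-j}v\rp .
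\end{equation}
We call $\mQ$ an \emph{invariant energy} for $L$ if, on every Riemannian manifold with boundary, it is symmetric and $\widehat\mQ(e^{w\sigma}u,e^{w\sigma}v)=\mQ(u,v)$. If in addition each $B_j$ is conformally covariant, we call $(B_j)$ a \emph{system of boundary operators associated to $L$}.
\end{defn}

Only the Dirichlet data of $u$ enter the boundary term in~\eqref{eqn:Q}. Hence the critical points of $\mQ(u,u)$ with fixed Dirichlet data are exactly the solutions of $Lu=0$ with those data. Our main result settles the existence of both structures.

\begin{thm}
\label{thm:main}
Let $L$ be an admissible operator of order $2k$ on an irreducible tensor bundle in dimension $n+1\geq3$.
\begin{enumerate}
\item $L$ has an invariant energy if and only if $2p\neq n+1$.
\item $L$ has an associated system of boundary operators if and only if $n+1$ is odd or $2k+2p\leq n+1$.
\end{enumerate}
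\end{thm}

So the conclusion of Case's theorem holds for every admissible operator in odd dimensions. In even dimensions it holds for the GJMS operators~\cite{GJMS} and for the Branson--Gover operators~\cite{BG05} on $p$-forms up to and including the critical order $n+1-2p$, and it fails beyond that order. For example, Branson's fourth-order operator~\cite{Branson} on two-forms in dimension six has an invariant energy but no system of boundary operators.

The exception in part (1) is visible at second order. Put $\beta=\frac{n+1}{2}-p$. Branson's operator on $p$-forms has principal part $(\beta+1)d^\ast d+(\beta-1)dd^\ast$. At its weight, the pullback to $M$ of
\[ \beta\,\iota_\eta du+(\beta-1)\,d\iota_\eta u+\frac{\beta(\beta-1)}{n}Hu \]
is a conformally covariant Robin operator. It loses its normal derivative when $\beta=0$.

The closest earlier work concerns functions. Chang and Qing~\cite{CQ} found the third-order boundary operator on four-manifolds. Branson and Gover~\cite{BG01} constructed self-adjoint boundary problems for conformal powers of the Laplacian away from the critical order. Gover and Peterson~\cite{GP} did so for all GJMS operators, and we use their operator of critical order in one case of our proof. Case and Luo~\cite{CL} obtained a symmetric form at order six under assumptions on the boundary, and noted that symmetry was not known for the operators of~\cite{GP}. Flynn, Lu and Yang~\cite{FLY} treated higher orders on Poincar\'e--Einstein manifolds. In the flat model, individual covariant boundary operators have been studied for functions~\cite{Juhl,KOSS,Somberg}, for forms~\cite{FJS,KKP}, and for general tensors~\cite{KS}.

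Our proof starts from the description of flat boundary operators by branching of generalized Verma modules~\cite{KOSS,Somberg}. We show that curvature cannot obstruct a splitting of the boundary jets when the relevant quotient of the flat module is projective. In even dimensions, the Verma modules corresponding to single normal derivatives need not be projective. The main observation is that those beyond the Dirichlet data occur in pairs, and that each pair is glued into a projective module. This yields the energy. The same gluing, when it occurs within the Dirichlet data, obstructs the individual boundary operators. The method gives no closed formulas like those in~\cite{Case}, and we do not consider spinor bundles or operators which depend on an orientation.

As in~\cite{Case}, the symmetry of $\mQ$ leads to self-adjoint Dirichlet-to-Neumann operators. Throughout the article we write
\[ \gamma_j=k-j-\tfrac12 . \]

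\begin{cor}
\label{cor:dn}
Let $L$ be admissible of order $2k$ with positive definite principal symbol, and suppose that $n+1$ is odd or $2k+2p\leq n+1$. Let $X$ be compact, and suppose that $Lu=0$ has no nonzero solution with $u=O(r^k)$. Given $j<k$ and $f\in C^\infty(M;\mV\rvert_M)$, let $u_f$ solve $Lu_f=0$ with $B_iu_f=\delta_{ij}f$ for $i<k$. Then $\mB_jf=B_{2k-1-j}u_f$ defines a formally self-adjoint operator, and
\[ \widehat\mB_j\bigl(e^{(\gamma_j-\frac n2)\sigma}f\bigr)=e^{-(\gamma_j+\frac n2)\sigma}\mB_jf . \]
\end{cor}

Section~\ref{sec:natural} reduces the construction of invariant splittings to a question about the flat model. Section~\ref{sec:flat} answers that question and finds the obstructions. Section~\ref{sec:order} bounds the order of $L$ in even dimensions. Section~\ref{sec:proof} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:dn}.

\section{Natural operators on manifolds with boundary}
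\label{sec:natural}

Fix $n$, $V$ and $k$. The operator $L$ plays no role until Section~\ref{sec:order}. The indices $a,b,c$ run from $1$ to $n$ and are summed when repeated.

We regard components of natural tensors as functions of $(X,g,u,x,e)$, where $u$ is a section of $\mV$, $x\in M$, and $e=(e_a)$ is an orthonormal basis of $T_xM$, completed by $e_0=\eta$. Let $\mR$ be the algebra generated by the components of all $\nabla^l\Rm$ and $\onabla^lA$. Let $\mJ$ be the $\mR$-module generated by the components of all $\nabla^lu$. Constant rescalings grade $\mR$ and $\mJ$, and these generators have degrees $l+2$, $l+1$ and $l$, respectively. Each graded piece is a finite-dimensional $O(n)$-module, and $\mR=\bR\oplus\mR_+$, where $\mR_+$ is the part of positive degree. By Weyl's invariant theory, natural boundary operators $B$ correspond to $O(n)$-equivariant maps $V\to\mJ$, $\phi\mapsto\lp\phi,Bu\rp$.

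The following operators act on $\mR$ and $\mJ$ and satisfy the Leibniz rule.
\begin{itemize}
\item $E$ multiplies elements of degree $d$ by $d$ in $\mR$ and by $d-w$ in $\mJ$.
\item $\Lambda_{ab}$ differentiates along the rotation $\dot e_c=\delta_{bc}e_a-\delta_{ac}e_b$.
\item $\onabla_a$ differentiates in the direction $e_a$, with the frame parallel in $M$.
\end{itemize}
Let $T^\sigma$ be the value of $T$ at $(X,e^{2\sigma}g,e^{w\sigma}u,x,e^{-\sigma}e)$. Following Branson~\cite{Branson}, we use the linearization
\[ T'=\frac{d}{dt}\Big|_{t=0}T^{t\sigma}+\sigma ET . \]
It is linear in the derivatives of $\sigma$ of positive order. Put $\sigma_a=d\sigma(e_a)$. The transformation law of the Levi-Civita connection gives
\begin{equation}
\label{eqn:nabla}
(\onabla_aT)'=\onabla_a(T')-\sigma_aET-\sigma_b\Lambda_{ab}T .
\end{equation}

Call $T$ \emph{reduced} if $T'=0$ whenever $\sigma_1,\dotsc,\sigma_n$ vanish at $x$. In that case
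\[ T'=-\sigma_bK_bT \]
for unique elements $K_bT$, and $K_b$ lowers degrees by one. The reduced elements form a graded subalgebra $\mA\subset\mR$ and a graded $\mA$-module $\mF\subset\mJ$, and $K_b$ satisfies the Leibniz rule. Set $\mI=\mA\cap\mR_+$.

Reduced elements are supplied by a boundary version of Graham's conformal normal form (cf.\ \cite[Chapter~8]{FG}). Let $P$ be the Schouten tensor of $g$.

\begin{lem}
\label{lem:reduced}
The operators $K_b$ preserve $\mA$, $\mI$ and $\mF$, and they commute. If $T$ is reduced and $ET=\kappa T$, then
\begin{equation}
\label{eqn:finite}
T^\sigma=e^{-\kappa\sigma}\exp(-\sigma_bK_b)T .
\end{equation}
Moreover, there are projections $T\mapsto T^\circ$ of $\mR$ onto $\mA$ and of $\mJ$ onto $\mF$ which respect degrees, products and the action of $O(n)$. They satisfy $H^\circ=0$, $P_{ab}^\circ=0$, and $T^\circ-T\in\mR_+\mJ$ for $T\in\mJ$.
\end{lem}

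\begin{proof}
Let $T$ be reduced and let $\sigma,\tau$ vanish at $x$. Conformal rescalings commute, so
\[ \tau_b(K_bT)'_\sigma=\sigma_b(K_bT)'_\tau, \]
where the subscript indicates the direction of linearization. Taking all $\sigma_b=0$ shows that $K_bT$ is reduced. The same identity then gives $K_aK_b=K_bK_a$. The elements of $\mR$ of degree one are spanned by the $A_{ab}$, and $A_{ab}'=(\eta\sigma)\delta_{ab}$. Thus $K_b$ kills the elements of $\mA$ of degree one, and so it preserves $\mI$. Equation~\eqref{eqn:finite} follows by induction on the degree from
\[ \frac{d}{dt}\bigl(e^{t\kappa\sigma}T^{t\sigma}\bigr)=-\sigma_b\,e^{t(\kappa-1)\sigma}(K_bT)^{t\sigma}. \]

Now replace $g$ by $e^{2\varphi}g$, where $\varphi(x)=0$. At $x$, the mean curvature changes by $n\eta\varphi$. The symmetrization of $\nabla^lP$ changes by that of $-\nabla^{l+2}\varphi$, plus a polynomial in derivatives of the curvature and lower derivatives of $\varphi$. Hence there is a unique Taylor series $\varphi$ at $x$, with $\varphi(x)=0$ and $\varphi_a(x)=0$, for which $H$ and all symmetrized $\nabla^lP$ of the new metric vanish at $x$. The components of $\nabla^l\varphi$ at $x$ are elements of $\mR$ of degree $l$. Set $T^\circ=T^\varphi$.

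If $\sigma$ and the $\sigma_a$ vanish at $x$, then the series attached to $e^{2\sigma}g$ is $\varphi-\sigma$. Therefore $T^\circ$ is reduced. If $T$ is already reduced, then $T^\circ=T$ by~\eqref{eqn:finite}. The other properties are immediate from the construction.
\end{proof}

Next we adapt the Ricci-corrected derivative of~\cite{CDS} to the boundary. Define
\[ S_{ab}=P_{ab}+\frac1nHA_{ab}-\frac{1}{2n^2}H^2\delta_{ab},\qquad D_a=\onabla_a-S_{ab}K_b . \]

\begin{lem}
\label{lem:D}
The operators $D_a$ preserve $\mA$, $\mI$ and $\mF$, and
\begin{equation}
\label{eqn:KD}
[K_b,D_a]=\delta_{ab}E+\Lambda_{ab}.
\end{equation}
The commutator $[D_a,D_b]$ is a linear combination of the operators $\Lambda$ and $K$ with coefficients in $\mI$.
\end{lem}

\begin{proof}
We have $P_{ab}'=-\onabla_a\sigma_b-A_{ab}\eta\sigma$ and $H'=n\eta\sigma$. It follows that $S_{ab}'=-\onabla_a\sigma_b$. For reduced $T$, equation~\eqref{eqn:nabla} now gives
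\[ (D_aT)'=-\sigma_b\bigl(D_aK_bT+\delta_{ab}ET+\Lambda_{ab}T\bigr). \]
This proves the first two claims. For the last, expand
\[ D_aD_bT=\onabla_a\onabla_bT-(\onabla_aS_{bc})K_cT-S_{bc}\onabla_aK_cT-S_{ac}K_cD_bT \]
and apply the projection of Lemma~\ref{lem:reduced}. Since $S_{ab}^\circ=0$, we obtain
\[ [D_a,D_b]T=\bigl([\onabla_a,\onabla_b]T\bigr)^\circ-(\onabla_aS_{bc}-\onabla_bS_{ac})^\circ K_cT . \]
By the Ricci identity, $[\onabla_a,\onabla_b]$ is a combination of the $\Lambda$'s whose coefficients are components of the curvature of $M$. These lie in $\mR_+$ by the Gauss equation.
\end{proof}

A \emph{submodule} of $\mF$ will mean a graded subspace which is stable under $\mA$, $O(n)$, the $D_a$ and the $K_a$. If $\mN$ is a submodule, then so is $\mI\mN$, and the $D_a$ commute on $\mN/\mI\mN$. By~\eqref{eqn:KD}, the operators $D_a,K_a,E,\Lambda_{ab}$ make $\mN/\mI\mN$ a module over
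\[ \kg=\so(n+1,1). \]

Let $\mF_j\subset\mF$ consist of the elements which vanish whenever $u=O(r^{j+1})$, and put $\mF_{-1}=0$. The condition on $u$ is conformally invariant, so $\mF_j$ is a submodule. Let $U_j$ be the natural boundary operator $U_ju=(\nabla_\eta^ju)^\circ$, and let $U_j^s\in\mF_j$ be its components in a basis of $V$. It differs from $\nabla_\eta^j$ by terms of order less than $j$. Hence $(U_0,\dotsc,U_J)$ identifies sections modulo $O(r^{J+1})$ with $(J+1)$-tuples of sections of $\mV\rvert_M$.

\begin{lem}
\label{lem:free}
The $\mA$-module $\mF_J$ is free on the elements $D_1^{\alpha_1}\dotsm D_n^{\alpha_n}U_j^s$ with $j\leq J$. Every natural boundary operator of degree $d$ and normal order at most $J$ has the form $\sum_{j\leq\min\{d,J\}}G_jU_j$, where $G_j$ is a natural tangential differential operator of degree $d-j$.
\end{lem}

\begin{proof}
By the Ricci identity, the independent components of the symmetrized derivatives of $u$ form a basis of $\mJ$ over $\mR$. The element $D^\alpha U_j^s$ equals the corresponding component up to terms of lower order in $u$. So the $D^\alpha U_j^s$ also form a basis, and at each point they give a basis of the linear functionals on jets of $u$. Applying $T\mapsto T^\circ$ to the expansion of a reduced element shows that its coefficients are reduced.

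The basis elements with $j\leq J$ lie in $\mF_J$. Counting dimensions in each order shows that, at each point, they span all functionals which vanish for $u=O(r^{J+1})$. This proves the first claim. The second follows from the same argument with $\onabla_a$ in place of $D_a$, after averaging over $O(n)$.
\end{proof}

Set $F=\mF/\mI\mF$ and $F_j=\mF_j/\mI\mF_j\subset F$. Let $\mO$ denote the parabolic category of finitely generated complex $\kg$-modules on which the $K_a$ are locally nilpotent and which are sums of finite-dimensional simple modules for $\bC E\oplus\so(n,\bC)$; see \cite[Chapter~9]{Humphreys}. We call a real $\kg$-module \emph{projective} if its complexification is projective in $\mO$.

\begin{defn}
Let $1\leq i\leq J$. An \emph{invariant extension of type $(i,J)$} is a linear map $\pi$ on sections of $\mV$ modulo $O(r^{J+1})$, given on every $(X,g)$, such that:
\begin{enumerate}
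\item $u-\pi u=O(r^i)$;
\item for $j\leq J$, the operator $U_j\pi$ is natural, of degree $j$, and of normal order less than $i$;
\item $\widehat\pi(e^{w\sigma}u)=e^{w\sigma}\pi u$.
\end{enumerate}
\end{defn}

\begin{prop}
\label{prop:lift}
If $F_J/F_{i-1}$ is projective, then there is an invariant extension of type $(i,J)$. In particular, if $F_j/F_{j-1}$ is projective, then there is a conformally covariant natural boundary operator $B_j$ of degree $j$ such that $B_j-\nabla_\eta^j$ has normal order less than $j$.
\end{prop}

\begin{proof}
Put $\mG=\mF_{i-1}$. We construct submodules $\mF_J=\mN_0\supset\mN_1\supset\dotsb$ with
\begin{equation}
\label{eqn:induction}
\mN_d+\mG=\mF_J,\qquad \mN_d\cap\mG=\mI^d\mG .
\end{equation}
Given $\mN_d$, the sequence $0\to\mI^d\mG\to\mN_d\to\mF_J/\mG\to0$ splits over $\mA$, because the last term is free by Lemma~\ref{lem:free}. Therefore
\[ 0\longrightarrow\mI^d\mG/\mI^{d+1}\mG\longrightarrow\mN_d/\mI\mN_d\longrightarrow F_J/F_{i-1}\longrightarrow0 \]
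is an exact sequence of $\kg$-modules. After complexifying, some finitely generated submodule of the middle term maps onto the last term, and this submodule belongs to $\mO$. So the sequence has a $\kg$-linear section. Taking its real part and averaging over $O(n)$, we may assume that the section is real and $O(n)$-equivariant. Let $\mN_{d+1}\subset\mN_d$ be the preimage of its image. This is a submodule which satisfies~\eqref{eqn:induction} with $d+1$ in place of $d$.

Since $\mI^d\mG$ has no elements of degree less than $d$, the sequence $\mN_d$ stabilizes in each degree. Thus $\bigcap_d\mN_d$ is a submodule complementary to $\mG$. The corresponding projection $\Pi\colon\mF_J\to\mG$ commutes with $\mA$, $O(n)$, $E$, $D_a$ and $K_a$. Define $\pi u$ by
\[ U_j^s(\pi u)=(\Pi U_j^s)(u),\qquad j\leq J . \]
Properties (1) and (2) are immediate.

We claim that $T(\pi u)=(\Pi T)(u)$ for all $T\in\mF_J$. This holds for the $U_j^s$, and it is preserved under multiplication by $\mA$. If it holds for $T$ and for all $K_bT$, then
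\[ (D_aT)(\pi u)=(\onabla_a\Pi T)(u)-S_{ab}(K_b\Pi T)(u)=(\Pi D_aT)(u). \]
The claim follows by induction on the degree. Combined with~\eqref{eqn:finite}, it gives $T^\sigma(\pi u)=(\Pi T)^\sigma(u)$. For $T=U_j^s$, this says that $e^{w\sigma}\pi u$ satisfies the equations which define $\widehat\pi(e^{w\sigma}u)$. This proves (3).

When $i=J=j$, take $B_ju=U_j(u-\pi u)$. It is conformally covariant because $\nabla_\eta^j$ is covariant on sections which are $O(r^j)$.
\end{proof}

\section{Euclidean half space}
\label{sec:flat}

In this section all vector spaces are complexified. By Lemma~\ref{lem:free}, evaluation at the origin of Euclidean half space identifies
\[ F=\bC[\partial_0,\partial_1,\dotsc,\partial_n]\otimes V . \]
Here $\partial_0=\nabla_\eta$, the operator $D_a$ is multiplication by $\partial_a$, and $F_j$ consists of the elements of degree at most $j$ in $\partial_0$.

To compute $K_b$, take $\sigma=x_b$. The linearizations of $\Rm$ and $A$ then vanish identically, so elements of $\mR_+\mJ$ do not contribute. The analogue of~\eqref{eqn:nabla} for the connection of $X$ gives $[K_b,\partial_0]=\Lambda_{0b}$, where $\Lambda_{0b}\in\so(n+1)$ rotates the full frame. Since $[\Lambda_{0b},\partial_0]=-\partial_b$, we find that
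\begin{equation}
\label{eqn:K}
K_b(\partial_0^l\otimes\phi)=l\,\partial_0^{l-1}\otimes\Lambda_{0b}\phi-\binom l2\partial_b\partial_0^{l-2}\otimes\phi .
\end{equation}

Let $\rho=(\frac n2-1,\frac n2-2,\dotsc)$ be half the sum of the positive roots of $\so(n)$. Let $V_\nu$ be the irreducible $\so(n)$-module of highest weight $\nu-\rho$; we call $\nu$ its \emph{type}. Let $\bM(\gamma\,|\,\nu)=\bC[D_1,\dotsc,D_n]\otimes V_\nu$ be the generalized Verma module in which $K_a=0$ and $E=\frac n2-\gamma$ on $V_\nu$. Its highest weight, shifted by half the sum of the positive roots of $\kg$, is $(\gamma,\nu)$. By~\eqref{eqn:K},
\begin{equation}
\label{eqn:graded}
F_j/F_{j-1}\cong\bigoplus_\nu\bM(\gamma_j\,|\,\nu),
\end{equation}
where the sum runs over the $\so(n)$-types in $V$, with multiplicity.

\begin{prop}
\label{prop:even}
If $n$ is even, then $F_J/F_{i-1}$ is projective for all $1\leq i\leq J$.
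\end{prop}

\begin{proof}
The entries of each $\nu$ in~\eqref{eqn:graded} are integers, whereas $\gamma_j\in\frac12+\bZ$. The pairings of $(\gamma_j,\nu)$ with the positive coroots of $\so(n)$ are positive. Its pairings with the other positive coroots are $\gamma_j\pm\nu_l\notin\bZ$. A Verma module for which none of these pairings is a negative integer is projective in the BGG category \cite[Proposition~3.8]{Humphreys}. Every map from this Verma module to an object of $\mO$ factors through $\bM(\gamma_j\,|\,\nu)$, so the latter is projective in $\mO$. Finally, an extension of projective modules is projective.
\end{proof}

For the rest of this section let $n=2m-1$. Then $\nu=(\nu_1>\dotsb>\nu_{m-1}>0)$, and $\gamma$ and the $\nu_i$ lie in $\frac12+\bZ$. We use the known composition series of these modules; see~\cite{BC,STV} and \cite[\S9.13]{Humphreys}.
\begin{itemize}
\item If $\lvert\gamma\rvert$ is an entry of $\nu$, then $\bM(\gamma\,|\,\nu)$ is simple.
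\item Otherwise, let $a_1>\dotsb>a_m$ be the numbers $\lvert\gamma\rvert,\nu_1,\dotsc,\nu_{m-1}$, and let $a^{(i)}$ be this list with $a_i$ omitted. The generalized Verma modules with this infinitesimal character are
\[ \bM_{i-1}=\bM(a_i\,|\,a^{(i)}),\qquad\bM_{n+1-i}=\bM(-a_i\,|\,a^{(i)}),\qquad 1\leq i\leq m. \]
Let $\bL_q$ be the simple quotient of $\bM_q$. Then $\bM_n=\bL_n$, and for $q<n$ the composition factors of $\bM_q$ are $\bL_q$ and $\bL_{q+1}$, each once.
\end{itemize}

\begin{lem}
\label{lem:projective}
If $\lvert\gamma\rvert$ is an entry of $\nu$, then $\bM(\gamma\,|\,\nu)$ is projective. If an exact sequence $0\to\bM_{q-1}\to W\to\bM_q\to0$ in $\mO$ does not split, then $W$ is projective.
\end{lem}

\begin{proof}
We apply BGG reciprocity \cite[Theorem~9.8]{Humphreys}. In the first case the generalized Verma modules with the given infinitesimal character are $\bM(\pm\gamma\,|\,\nu)$. Both are simple, hence both are projective. In the second case, the projective cover $\mathbb P$ of $\bL_q$ fits into an exact sequence $0\to\bM_{q-1}\to\mathbb P\to\bM_q\to0$. Lift $\mathbb P\to\bM_q$ to a map $\mathbb P\to W$. The lift acts on $\bM_{q-1}$ by a scalar, which is nonzero because $W$ does not split. So the lift is an isomorphism.
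\end{proof}

Set $\mu_i=\lambda_i+m-i$. Then $\mu_1>\dotsb>\mu_m\geq0$, and $\mu_m=0$ exactly when $p<m$. If $p<m$, then $V$ is irreducible under $\so(n+1)$. If $p=m$, it is the sum of two irreducible modules, with highest weights $(\lambda_1,\dotsc,\lambda_{m-1},\pm\lambda_m)$. By the classical branching rule, each irreducible summand $V'$ of $V$ is the multiplicity-free sum of the $V_\nu$ with
\begin{equation}
\label{eqn:branching}
\mu_i>\nu_i>\mu_{i+1},\qquad 1\leq i\leq m-1 .
\end{equation}
The space $\bC[\partial_0,\dotsc,\partial_n]\otimes V'$ is a direct summand of the $\kg$-module $F$.

The next lemma gives both the existence and the nonexistence statements in even dimensions. We write $\epsilon_i$ for the $i$-th coordinate vector.

\begin{lem}
\label{lem:glue}
Let $1\leq d\leq j$, and let $\nu,\nu'$ be types in $V'$ with
\[ \gamma_j^2+\lvert\nu\rvert^2=\gamma_{j-d}^2+\lvert\nu'\rvert^2 . \]
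Suppose that either
\begin{enumerate}
\item[(a)] $\nu'=\nu\pm d\epsilon_i$ for some $i$; or
\item[(b)] $d=1$, $\nu'=\nu$ and $p=m$.
\end{enumerate}
Then there is no $\so(n)$-equivariant map $B$ from $V_\nu\subset V'$ to the elements of degree $j$ in $F/F_{j-d-1}$ such that $K_bB=0$ for all $b$ and $B\phi\equiv\partial_0^j\otimes\phi$ modulo $F_{j-1}$.
\end{lem}

\begin{proof}
Suppose that $B$ exists. After projecting, we may assume that its coefficients lie in $V'$. For $0\leq t\leq d$, put $\nu^t=\nu\pm t\epsilon_i$ in case (a) and $\nu^t=\nu$ in case (b). Let $S^t$ be the homogeneous polynomials of degree $t$ in $\partial_1,\dotsc,\partial_n$. Write
\[ B=\sum_{t=0}^d\partial_0^{j-t}B^{(t)},\qquad B^{(t)}\colon V_\nu\to S^t\otimes V', \]
and let $b_t$ be the component of $B^{(t)}$ in $S^t\otimes V_{\nu^t}$. Thus $b_0$ is the identity. Put $Z_t=\partial_b\otimes\pr_{\nu^t}\Lambda_{0b}$, where $\pr_{\nu^t}$ is the projection onto $V_{\nu^t}$. We claim that
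\begin{equation}
\label{eqn:recursion}
\theta_tb_t+(j-t+1)Z_tb_{t-1}=0,\qquad 2\theta_t=\gamma_j^2+\lvert\nu\rvert^2-\gamma_{j-t}^2-\lvert\nu^t\rvert^2,
\end{equation}
for $1\leq t\leq d$.

To see this, take the component of $D_bK_bB=0$ in $\partial_0^{j-t}S^t\otimes V_{\nu^t}$. By~\eqref{eqn:KD} and~\eqref{eqn:K}, the operator $D_bK_b$ is a sum of three parts, which lower the degree in $\partial_0$ by zero, one and two. The first part is its action on the modules~\eqref{eqn:graded}. The Casimir element of $\kg$ is
\[ E(E-n)-\sum_{a<b}\Lambda_{ab}^2-2D_bK_b , \]
and $-\sum_{a<b}\Lambda_{ab}^2=\lvert\nu\rvert^2-\lvert\rho\rvert^2$ on $V_\nu$. Compare its values on the generators of $\bM(\gamma_{j-t}\,|\,\nu^t)$ and on the image of $b_t$. This shows that the first part contributes $\theta_tb_t$.

The second part contributes $(j-t+1)Z_tB^{(t-1)}$. The third contributes a multiple of $\partial_b\partial_b\otimes\pr_{\nu^t}B^{(t-2)}$, and is absent if $t=1$. This proves~\eqref{eqn:recursion} for $t=1$, and hence in case (b).

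In case (a), recall that tensoring with $\bC^n$ changes a type by $0$ or by some $\pm\epsilon_l$. So $B^{(s)}$ involves only types of $V'$ within $\ell^1$-distance $s$ of $\nu$, and $\Lambda_{0b}$ moves types by distance at most one. The type $\nu^t$ has distance $t$ from $\nu$. Hence the third contribution vanishes, and only the type $\nu^{t-1}$ contributes to the second. This proves~\eqref{eqn:recursion}.

By~\eqref{eqn:recursion}, the map $Z_d\dotsm Z_1b_0$ is a multiple of $\theta_1\dotsm\theta_d\,b_d$. Since $\theta_d=0$, we conclude that
\begin{equation}
\label{eqn:Z}
Z_d\dotsm Z_1=0\quad\text{on }V_\nu .
\end{equation}

In case (a), use the Gelfand--Tsetlin basis of $V'$ for the chain $\so(n+1)\supset\so(n)\supset\so(n-1)\supset\dotsb$. The operator $\Lambda_{0n}$ changes only the $\so(n)$-row of a pattern. Its matrix coefficient between two patterns which differ by one in a single entry of that row is nonzero~\cite{GT}. Choose the $\so(n-1)$-row to be the smaller of $\nu-\rho$ and $\nu'-\rho$, and fix the rows below it. This row interlaces $\nu^t-\rho$ for every $t$. Therefore the coefficient of $\partial_n^d$ in $Z_d\dotsm Z_1$ is nonzero on $V_\nu$, contrary to~\eqref{eqn:Z}.

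In case (b), equation~\eqref{eqn:Z} says that $\pr_\nu\Lambda_{0b}V_\nu=0$ for all $b$. The Pfaffian in the center of the enveloping algebra of $\so(2m)$ has the form $\Lambda_{0b}Y_b$, with $Y_b$ in the enveloping algebra of $\so(n)$. So its eigenvalue on $V'$ is zero. But this eigenvalue is a nonzero multiple of $\mu_1\dotsm\mu_m$, and $\mu_m>0$.
\end{proof}

\begin{prop}
\label{prop:odd}
If $n=2m-1$, $p<m$ and $J=k+\mu_1-1$, then $F_J/F_{k-1}$ is projective.
\end{prop}

\begin{proof}
By~\eqref{eqn:graded}, the module $F_J/F_{k-1}$ has a filtration with one factor $\bM(\gamma\,|\,\nu)$ for each $\nu$ satisfying~\eqref{eqn:branching} and each $\gamma\in\frac12+\bZ$ with $-\mu_1<\gamma<0$. Decompose it by generalized infinitesimal character, and let $W$ be a nonzero summand. If $\lvert\gamma\rvert$ is an entry of $\nu$ for the factors of $W$, then $W$ is projective by Lemma~\ref{lem:projective}.

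Otherwise the character of $W$ is given by distinct numbers $a_1>\dotsb>a_m$. Since $\mu_m=0$ and $0<\lvert\gamma\rvert<\mu_1$, one of the intervals $(\mu_{i+1},\mu_i)$ contains two of them, namely $a_i$ and $a_{i+1}$. Every other such interval contains exactly one. By~\eqref{eqn:branching}, $W$ has exactly two factors, and there is an exact sequence
\[ 0\longrightarrow\bM(-a_{i+1}\,|\,a^{(i+1)})\longrightarrow W\longrightarrow\bM(-a_i\,|\,a^{(i)})\longrightarrow0 . \]
The outer terms are $\bM_{n-i}$ and $\bM_{n+1-i}$.

Put $\nu=a^{(i)}$, $\nu'=a^{(i+1)}$ and $d=a_i-a_{i+1}$, and define $j$ by $\gamma_j=-a_i$. Then $\nu'=\nu+d\epsilon_i$, $\gamma_{j-d}=-a_{i+1}$ and $j-d\geq k$. A splitting, restricted to $V_\nu$ and reduced modulo $F_{j-d-1}$, would contradict Lemma~\ref{lem:glue}(a). Hence $W$ is projective by Lemma~\ref{lem:projective}.
\end{proof}

\section{The order of an admissible operator}
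\label{sec:order}

Green's formula for $L$ involves $2k-1$ normal derivatives, and Proposition~\ref{prop:odd} reaches that far when $k\leq\mu_1$. The following auxiliary bound shows that only one further case occurs. For functions it is the theorem of Graham~\cite{Graham} and Gover--Hirachi~\cite{GH}. In general it concerns the ``longest'' operators, which the existence theorem of Eastwood and Slov\'ak~\cite{ES} leaves out. We include a proof.

\begin{lem}
\label{lem:order}
Let $n+1=2m$ and $p<m$. If there is an admissible operator $L$ of order $2k$ with $k>\mu_1$, then $p=0$ and $k=m$.
\end{lem}

\begin{proof}
We work over $\bC$ on Euclidean space $(\bR^{2m},g_0)$. The algebra $\widetilde\kg$ of conformal Killing fields acts on the polynomial sections of each weighted tensor bundle. The graded duals of these spaces are generalized Verma modules, which we label as before with $n+1$ in place of $n$. The source and target of $L$ correspond to $N_\pm=\bM(\pm k\,|\,\mu)$. We also need
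\begin{align*}
N_0&=\bM(m+1\,|\,m,m-2,\dotsc,0),\\
N_1&=\bM(m\,|\,m+1,m-2,\dotsc,0),\\
N_{2m}&=\bM(-m-1\,|\,m,m-2,\dotsc,0).
\end{align*}
These are the first two terms and the last term of the BGG resolution of $\widetilde\kg^\ast$. The module $N_0$ corresponds to vector fields, and $N_1$ to trace-free variations of the metric. The nonzero homomorphisms between distinct terms of this resolution are exactly those of the forms $N_{q+1}\to N_q$ and $N_{2m-q}\to N_q$, $q<m$; see~\cite{BC,ES}. In particular,
\begin{equation}
\label{eqn:hom}
\Hom(N_{2m},N_0)\neq0,\qquad\Hom(N_{2m},N_1)=0 .
\end{equation}
The module $N_0$ has dominant integral highest weight, so it is projective, and its unique simple quotient is $\widetilde\kg^\ast$. The modules $N_-$ and $N_{2m}$ are simple, since each has the least value of $\gamma$ allowed by its infinitesimal character.

As $k>\mu_1$, the simple quotient of $N_+$ is finite-dimensional. Its dual is a space $Y$ of polynomial sections of $\mV$. We have $LY=0$, because $N_-$ has no nonzero finite-dimensional quotient. The module $Y$ is trivial exactly when $p=0$ and $k=m$. Suppose that it is not trivial.

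For any metric $g$ on $\bR^{2m}$, trivialize $\mV$ by the frame given by the positive matrix $g^{-1/2}$. Let $\dot L[h]$ be the derivative of $L$ at $g_0$ in a trace-free direction $h$. If $\Psi_t$ is the local flow of a vector field $\xi$, write $\Psi_t^\ast g_0=e^{2\sigma_t}g_t$ with $\det g_t=1$, and set
\[ \mD\xi=\frac{d}{dt}\Big|_{t=0}g_t,\qquad\mL_\xi u=\frac{d}{dt}\Big|_{t=0}e^{-w\sigma_t}\Psi_t^\ast u . \]
On the target of $L$, use $w-2k$ in place of $w$. These constructions commute with M\"obius transformations. Naturality and~\eqref{eqn:L} give
\begin{equation}
\label{eqn:gauge}
\dot L[\mD\xi]u=\mL_\xi Lu-L\mL_\xi u .
\end{equation}
Define $\widetilde\kg$-homomorphisms $\iota\colon N_+\otimes Y\to N_0$ and $\tau\colon N_-\otimes Y\to N_1$ by
\[ \iota(T\otimes y)(\xi)=T(\mL_\xi y),\qquad\tau(T\otimes y)(h)=T(\dot L[h]y). \]
Let $L^t\colon N_-\to N_+$ and $\mD^t\colon N_1\to N_0$ be the transposes. Since $LY=0$, equation~\eqref{eqn:gauge} yields
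\begin{equation}
\label{eqn:square}
\mD^t\tau=-\iota(L^t\otimes1).
\end{equation}

Because $Y$ is nontrivial, the composition of $\iota$ with $N_0\to\widetilde\kg^\ast$ is nonzero. So $\iota$ is onto, and by projectivity it has a section $s$. Choose a nonzero $f\colon N_{2m}\to N_0$.

The map $L^t$ is nonzero, hence injective, and $N_\pm$ are free of the same rank over the polynomials in $2m$ variables. The $l$-th graded piece of $(N_+/L^tN_-)\otimes Y$ therefore has dimension $O(l^{2m-2})$. The dimensions of the graded pieces of the simple module $N_{2m}$ grow like $l^{2m-1}$, so $N_{2m}$ has no nonzero map to this quotient. Thus $sf=(L^t\otimes1)f'$ for some $f'\colon N_{2m}\to N_-\otimes Y$. By~\eqref{eqn:square},
\[ 0\neq f=\iota sf=-\mD^t\tau f' . \]
Hence $\tau f'\colon N_{2m}\to N_1$ is nonzero, contrary to~\eqref{eqn:hom}.
\end{proof}

\section{Energies and boundary operators}
\label{sec:proof}

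Let $L$ be admissible of order $2k$. The form
\[ \Omega(u,v)=\int_X\bigl(\lp u,Lv\rp-\lp Lu,v\rp\bigr) \]
is skew-symmetric, and it is conformally invariant by~\eqref{eqn:L}. Since $L$ is formally self-adjoint, integration by parts in $X$ and in $M$, together with Lemma~\ref{lem:free}, gives
\begin{equation}
\label{eqn:green}
\Omega(u,v)=\sum_{i+j\leq2k-1}\oint_M\lp U_iu,G_{ij}U_jv\rp ,
\end{equation}
where $G_{ij}$ is a natural tangential operator of degree $2k-1-i-j$. In particular, $\Omega$ depends only on $u$ and $v$ modulo $O(r^{2k})$, and it vanishes when both are $O(r^k)$.

When $i+j=2k-1$ we have $G_{ij}=(-1)^i\Phi$, where $\Phi$ is the coefficient of $\nabla_\eta^{2k}$ in $L$. By homogeneity, $\Phi$ is a constant endomorphism of $V$. It is nonzero because the principal symbol of $L$ is nonzero and $O(n+1)$-equivariant.

The next lemma is a form of the usual passage from a complement of a Lagrangian subspace to a Lagrangian complement.

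\begin{lem}
\label{lem:energy}
If there is an invariant extension $\pi$ of type $(k,J)$ with $J\geq2k-1$, then
\[ \mQ(u,v)=\int_X\lp u,Lv\rp-\Omega(\pi u,v)+\frac12\Omega(\pi u,\pi v) \]
is an invariant energy for $L$.
\end{lem}

\begin{proof}
Each term is conformally invariant, and
\[ \mQ(u,v)-\mQ(v,u)=\Omega(u-\pi u,v-\pi v)=0 . \]
By Lemma~\ref{lem:free}, each $U_i\pi u$ is a sum of natural tangential operators applied to $U_0u,\dotsc,U_{k-1}u$. Insert this into~\eqref{eqn:green} and integrate by parts on $M$. The result has the form~\eqref{eqn:Q}, with $B_j=U_j$ for $j<k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Suppose that $2p\neq n+1$. By Lemma~\ref{lem:energy}, it suffices to find an invariant extension of type $(k,J)$ with $J\geq2k-1$. If $n$ is even, Propositions~\ref{prop:even} and~\ref{prop:lift} provide one. If $n=2m-1$ and $k\leq\mu_1$, Propositions~\ref{prop:odd} and~\ref{prop:lift} provide one.

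By Lemma~\ref{lem:order}, the only remaining case is $p=0$ and $2k=n+1$. Then $V$ is the trivial or the determinant representation, and the same local formulas apply to both. For $1\leq j\leq n-1$, the number $\lvert\gamma_j\rvert$ is an entry of $\rho=(m-\frac32,\dotsc,\frac12)$. So $F_j/F_{j-1}=\bM(\gamma_j\,|\,\rho)$ is projective. Proposition~\ref{prop:lift} gives a conformally covariant operator $C_j$ of degree $j$ with leading normal term $\nabla_\eta^j$. Let $C_0$ be restriction to $M$.

For every odd $n\geq3$, Gover and Peterson~\cite{GP} constructed a natural boundary operator $C_n$ on functions, of order and normal order $n$, with $\widehat C_n=e^{-n\sigma}C_n$. Its leading normal coefficient is a nonzero constant, by homogeneity. Define $\pi u$ modulo $O(r^{n+1})$ by
\[ C_j\pi u=C_ju\quad(j<k),\qquad C_j\pi u=0\quad(k\leq j\leq n). \]
By Lemma~\ref{lem:free} this is a triangular system for the $U_j\pi u$, and its solution is an invariant extension of type $(k,2k-1)$.

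Conversely, suppose that $2p=n+1$ and that~\eqref{eqn:Q} is an invariant energy. For $u=O(r^{k-1})$ we have
\[ \mQ(u,v)-\int_X\lp u,Lv\rp=\oint_M\lp\nabla_\eta^{k-1}u,B_kv\rp . \]
The left side is conformally invariant. For such $u$, the section $\nabla_\eta^{k-1}u$ is arbitrary and transforms covariantly. Hence $B_k$ is conformally covariant. If also $v=O(r^k)$, then the symmetry of $\mQ$ and~\eqref{eqn:green} give $B_kv=(-1)^k\Phi\nabla_\eta^kv$.

The components of $B_k$ thus define an $\so(n)$-equivariant map $V\to F$. Its values have degree $k$ and are killed by the $K_b$, and its $\partial_0^k$-coefficient is nonzero. Complexify, restrict to a suitable irreducible $\so(n)$-submodule, and project to a suitable summand $\bC[\partial_0,\dotsc,\partial_n]\otimes V'$. The $\partial_0^k$-coefficient then becomes an isomorphism onto some $V_\nu\subset V'$. Since $\gamma_k=-\frac12$ and $\gamma_{k-1}=\frac12$, this contradicts Lemma~\ref{lem:glue}(b) with $j=k$.
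\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Suppose that $n$ is even, or that $n=2m-1$ and $k+p\leq m$. Then $2p\neq n+1$, so $L$ has an invariant energy $\mQ$.

We claim that $F_j/F_{j-1}$ is projective for $1\leq j\leq k-1$. For $n$ even this is Proposition~\ref{prop:even}. For $n$ odd, \eqref{eqn:branching} forces $\nu_i=m-i-\frac12$ whenever $p<i<m$. Since
\[ 0<\gamma_j\leq k-\tfrac32\leq m-p-\tfrac32, \]
the number $\gamma_j$ is an entry of every type $\nu$ in $V$. The claim follows from Lemma~\ref{lem:projective}.

Let $B_0$ be restriction to $M$, and let $B_1,\dotsc,B_{k-1}$ be the covariant operators given by Proposition~\ref{prop:lift}. By Lemma~\ref{lem:free}, they are related to $U_0,\dotsc,U_{k-1}$ by a unipotent triangular matrix of natural tangential operators. Integrating by parts on $M$, we can therefore write $\mQ$ in the form~\eqref{eqn:Q} using these operators and certain natural operators $B_k,\dotsc,B_{2k-1}$. The boundary term is conformally invariant, and $B_0u,\dotsc,B_{k-1}u$ can be prescribed independently. Hence
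\[ \widehat B_{2k-1-j}(e^{w\sigma}v)=e^{(j-w-n)\sigma}B_{2k-1-j}v,\qquad j<k . \]
Since $j-w-n=w-(2k-1-j)$, all the $B_j$ are conformally covariant.

Conversely, let $n=2m-1$ and $k+p>m$. If $p=m$, then $L$ has no invariant energy, by part (1). The case $p=0$ does not occur, by Lemma~\ref{lem:order}. Suppose that $1\leq p<m$, and set $j=k+p-m$. Then $1\leq j\leq k-1$, and
\[ \gamma_j=m-p-\tfrac12,\qquad\gamma_{j-1}=m-p+\tfrac12 . \]
We have $\mu_{p+1}=m-p-1$ and $\mu_p\geq m-p+1$. So $V$ contains a type $\nu$ with $\nu_p=\gamma_{j-1}$. It also contains $\nu'=\nu-\epsilon_p$, for which $\nu_p'=\gamma_j$. By Lemma~\ref{lem:glue}(a) with $d=1$, no conformally covariant boundary operator of degree $j$ has leading normal term $\nabla_\eta^j$. Thus $L$ has no associated system of boundary operators.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dn}]
Prescribing $B_0u,\dotsc,B_{k-1}u$ is the same as prescribing $u$ modulo $O(r^k)$. The Dirichlet problem for a strongly elliptic system is elliptic of index zero, so $u_f$ exists and is unique and smooth. By~\eqref{eqn:Q},
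\[ \oint_M\lp f_1,\mB_jf_2\rp=\mQ(u_{f_1},u_{f_2}), \]
which is symmetric in $f_1$ and $f_2$. By uniqueness, $e^{w\sigma}u_f$ is the solution for the metric $\widehat g$ and the datum $e^{(w-j)\sigma}f$. Since $w-j=\gamma_j-\frac n2$, the transformation law follows from that of $B_{2k-1-j}$.
\end{proof}

\end{document}
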